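# Fastest dark population transfer in a three-level system under magnetic noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast population can be transferred in a three-level system when the intermediate state must stay almost empty and the magnetic field is uncertain. Let the coupling be at most $\Omega$, the intermediate population at most $p$, and the unknown Zeeman detuning at most $D$. As $p$ and the transfer error tend to zero, the least duration over all pulse shapes and phases is asymptotically $K(k)/(\Omega\sqrt p)$, where $k=D/(\Omega\sqrt p)<1$ and $K$ is the complete elliptic integral. For $k\ge1$, no fixed multiple of $1/(\Omega\sqrt p)$ suffices. Pulses built from Jacobi functions approach the limit with an error smaller than every power of $p$. The geodesic jump protocol is slower by a factor of at least $\pi/2$, which diverges as $k\to1$. We also give an explicit sequence for the parameters of a nitrogen-vacancy experiment. It is shorter than the four-jump sequence used there, populates the intermediate state less, and has no error quadratic in the detuning.

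## I. Introduction

Moving population between two long-lived levels by way of a third is a basic operation in atomic physics, quantum sensing, and quantum information processing. A good transfer is fast, avoids the intermediate state, which is often lossy, and tolerates shifts of the levels. Stimulated Raman adiabatic passage (STIRAP) avoids the intermediate state by following a dark state [1,2]. It is slow, however, and it is sensitive to two-photon detuning, which is the error caused by a stray magnetic field.

Many methods shorten adiabatic passage [3]. One of them applies the adiabatic Hamiltonian only at discrete points of a geodesic [4,5]. Gong *et al.* realized this jump protocol in the ground-state triplet of a nitrogen-vacancy (NV) center [6]. They found it faster than Gaussian STIRAP and more tolerant of magnetic detuning. This raises the question of how much further any protocol could go.

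Optimal control has answered parts of this question. The shortest resonant transfer is known [7], as are resonant pulses that minimize the loss from the intermediate state [8,9]. Laforgue *et al.* added robustness against a common amplitude error [10]. Numerical studies have optimized robustness [11], penalized the intermediate population [12], and improved the tolerance to magnetic fields by pulse shaping [13]. To our knowledge, no sharp bound over all pulses has been found that includes a band of two-photon detunings.

In this work, we find the exact trade-off between duration, peak intermediate population, and magnetic bandwidth in the limit of small intermediate population. The main step is a converse of STIRAP: a protocol that is fast, dark, and accurate on a whole band must carry all detunings along one common path. We then compare the optimum with the jump protocol, both asymptotically and at the parameters of Ref. [6]. All results are analytical.

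## II. Elliptic protocol

We consider the states $|-1\rangle$, $|0\rangle$, and $|+1\rangle$ with the Hamiltonian

$$H=\Delta S_z+|g(t)\rangle\langle0|+|0\rangle\langle g(t)|,\qquad |g\rangle=g_-|-1\rangle+g_+|+1\rangle ,\tag{1}$$

where $S_z=|+1\rangle\langle+1|-|-1\rangle\langle-1|$. The couplings $g_\pm(t)$, which are half the Rabi frequencies, are arbitrary measurable complex functions with $\|g\|\le\Omega$. Deliberate detunings and chirps are included in their phases. The static detuning $\Delta\in[-D,D]$ is unknown. The system starts in $|-1\rangle$, and $P_j(t,\Delta)$ denotes the population of $|j\rangle$.

We call a pulse of duration $T$ *admissible* if $P_0(t,\Delta)\le p$ for all $t$ and all $|\Delta|\le D$. Its error is

$$\epsilon=\max_{|\Delta|\le D}\,[1-P_{+1}(T,\Delta)],$$

and $\epsilon_{\min}$ is the infimum of $\epsilon$ over admissible pulses. We use the scaled variables

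$$\eta=\sqrt p,\quad J=\Omega\eta,\quad s=Jt,\quad \tau=JT,\quad \kappa=\Delta/J,\quad k=D/J .$$

A prime denotes $d/ds$, and $K(k)=\int_0^{\pi/2}(1-k^2\sin^2\phi)^{-1/2}d\phi$.

**Main result.** *Fix $k>0$ and $\tau>0$, and let $p\to0$.*

*(i) If $k<1$ and $\tau>K(k)$, one smooth pulse shape is admissible for all sufficiently small $p$ and has $\epsilon=O(p^n)$ for every $n$.*

*(ii) If $k\ge1$, or if $k<1$ and $\tau<K(k)$, then $\liminf\epsilon_{\min}>0$.*

*(iii) If $k<1$ and $\tau=K(k)$, then $\epsilon_{\min}\to0$. All admissible pulses with $\epsilon\to0$ have the same limiting dynamics,*

$$P_{+1}\to\tfrac12\,[1-\operatorname{cn}(2s,k)],\tag{2}$$

*uniformly in $s$ and in $|\kappa|\le k$.*

We prove (i) here, and (ii) and (iii) in Sec. III. Introduce the dark and bright states

$$d(\theta)=\cos\theta\,|-1\rangle+\sin\theta\,|+1\rangle,\qquad b(\theta)=-\sin\theta\,|-1\rangle+\cos\theta\,|+1\rangle ,$$

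and set $g=\Omega\,b(\theta)$. This is the family of Hamiltonians used in Ref. [6], so only the schedule $\theta(s)$ is new. The Jacobi amplitude gives the function

$$\vartheta(s)=\tfrac12\operatorname{am}(2s,k),\qquad \vartheta'^2+k^2\sin^22\vartheta=1,$$

which rises from $0$ to $\pi/2$ in the time $K(k)$. Since $\tau>K(k)$, there is a smooth function $\ell(s)$ that rises from $0$ to $K(k)$ on $[0,\tau]$, is constant near both ends, and obeys $0\le\ell'\le q<1$. The elliptic protocol is

$$\theta(s)=\vartheta(\ell(s)).\tag{3}$$

It satisfies

$$\theta'^2+k^2\sin^22\theta\le1-(1-q^2)(1-k^2)<1 .\tag{4}$$

Write the state as $\psi=\alpha d+\beta b+c|0\rangle$ and put $f=\kappa\sin2\theta-i\theta'$. The Schrödinger equation becomes

$$
\begin{aligned}
i\alpha'&=-\kappa\cos2\theta\,\alpha+\bar f\beta,\\
i\beta'&=f\alpha+\kappa\cos2\theta\,\beta+c/\eta,\\
ic'&=\beta/\eta .
\end{aligned}\tag{5}
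$$

The ratios $w=(\beta,c)^{\mathsf T}/\alpha$ obey $iw'=\sigma_xw/\eta+F(w)$, with

$$F(w)=\begin{pmatrix}f\\0\end{pmatrix}+\kappa\cos2\theta\begin{pmatrix}2w_1\\ w_2\end{pmatrix}-\bar f\,w_1w .$$

Following the standard superadiabatic method [14], we define

$$w^{(0)}=0,\qquad w^{(n+1)}=\eta\,\sigma_x\big[i\,\partial_sw^{(n)}-F(w^{(n)})\big].\tag{6}$$

By induction, each $w^{(n)}$ is a polynomial in $\eta$ whose coefficients are smooth in $s$ and $\kappa$, and $w^{(n+1)}-w^{(n)}$ is divisible by $\eta^{n+1}$. Each $w^{(n)}$ also vanishes near both ends of the pulse, because $f$ does. The residual of $w^{(n)}$ in the equation for $w$ is $\sigma_x(w^{(n+1)}-w^{(n)})/\eta=O(\eta^n)$.

Let $\tilde\alpha$ solve $i\tilde\alpha'=(-\kappa\cos2\theta+\bar fw_1^{(n)})\tilde\alpha$ with $\tilde\alpha(0)=1$, so that $|\tilde\alpha|=1+O(\eta)$. The vector

$$\tilde\psi=\tilde\alpha\,\big(d+w_1^{(n)}b+w_2^{(n)}|0\rangle\big)$$

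starts at $|-1\rangle$, ends parallel to $|+1\rangle$, and solves the Schrödinger equation up to a term $O(\eta^n)$. Duhamel's formula and unitarity give $\|\psi-\tilde\psi\|=O(\eta^n)$, uniformly in $s$ and $|\kappa|\le k$. Hence $\epsilon=O(p^n)$.

Finally, $w^{(1)}=(0,-\eta f)^{\mathsf T}$. Taking $n\ge2$ therefore yields

$$P_0=p\,(\theta'^2+\kappa^2\sin^22\theta)+O(p^{3/2}).\tag{7}$$

By Eq. (4), the pulse is admissible for small $p$. This proves (i).

Equation (7) explains the shape of the pulse. Motion and detuning both populate $|0\rangle$, so the protocol slows down near $\theta=\pi/4$, where the detuning contributes most.

## III. Performance of the elliptic protocol

Equation (7) holds only for pulses that follow a dark state. Other pulses could let different detunings separate and refocus them later, as composite pulses and chirps do. We now show that this cannot help.

The proof uses analyticity in the detuning, a known tool in ensemble control [15]. Its central inequality, Eq. (12), is a local relative of the pulse-energy formulas of inverse scattering [16].

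Suppose that a sequence of admissible pulses has $p\to0$ and $\epsilon\to0$ at fixed $k$ and $\tau$.

*Step 1: the limit.* Let $x$ be the component of $\psi$ in the plane spanned by $|\pm1\rangle$. For $|\kappa|\le k$,

$$ix'=\kappa S_zx+u,\qquad u=gc/J,\qquad \|u\|\le1 .\tag{8}$$

Thus $x$ is Lipschitz in $s$ with constant $k+1$. By Duhamel's formula, it is Lipschitz in $\kappa$ with constant $\tau$. The Arzelà–Ascoli theorem gives a subsequence that converges uniformly on $[0,\tau]\times[-k,k]$, while $c\to0$. From now on, $x_\kappa(s)$ denotes the limit. It obeys Eq. (8) almost everywhere, with some $u_\kappa$ satisfying $\|u_\kappa\|\le1$. It starts at $|-1\rangle$ and ends parallel to $|+1\rangle$.

For each pulse, $\psi$ is an entire function of $\kappa$, and

$$\big|\partial_s\ln\|\psi\|\big|\le|\operatorname{Im}\kappa| .\tag{9}$$

By Vitali's theorem, the subsequence converges for every complex $\kappa$ at each fixed $s$. The limit of $c$ vanishes on $[-k,k]$, and hence everywhere. Therefore $x_\kappa(s)$ is entire in $\kappa$, has norm one for real $\kappa$, and inherits Eq. (9). In particular, it is nonzero and of exponential type.

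For real $\kappa$ and $\lambda$, the control cancels from the overlap of two solutions:

$$\partial_s\langle\psi_\lambda|\psi_\kappa\rangle=-i(\kappa-\lambda)\langle\psi_\lambda|S_z\psi_\kappa\rangle .$$

The integrated form of this identity passes to the limit. Comparing it with Eq. (8) gives, for $\kappa,\lambda\in[-k,k]$ and almost every $s$,

$$\langle x_\lambda|u_\kappa\rangle=\langle u_\lambda|x_\kappa\rangle .\tag{10}$$

*Step 2: separated states feel a bounded Hamiltonian.* Let $\mathcal O$ be the set of times at which the vectors $x_\kappa(s)$, $|\kappa|\le k$, are not all parallel. This set is open and contains neither $0$ nor $\tau$.

Every point of $\mathcal O$ has a closed neighborhood $I$ on which two of these vectors, $x_{\kappa_1}$ and $x_{\kappa_2}$, are independent. Define a $2\times2$ matrix $Q(s)$ on $I$ by $Qx_{\kappa_j}=u_{\kappa_j}$. It is bounded, and it is Hermitian by Eq. (10). For any $\kappa\in[-k,k]$, the same equation gives

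$$\langle x_{\kappa_j}|u_\kappa\rangle=\langle Qx_{\kappa_j}|x_\kappa\rangle=\langle x_{\kappa_j}|Qx_\kappa\rangle,\qquad j=1,2,$$

so $u_\kappa=Qx_\kappa$. Consequently, on $I$,

$$ix_\kappa'=(\kappa S_z+Q)\,x_\kappa .\tag{11}$$

The propagator of Eq. (11) is entire in $\kappa$. By the identity theorem, Eq. (11) holds for all complex $\kappa$.

*Step 3: convexity.* For real $y\neq0$, define

$$L_y(s)=\frac{\ln\|x_{iy}(s)\|}{|y|},\qquad L_\pm=\limsup_{y\to\pm\infty}L_y,\qquad W=L_++L_- .$$

By Eq. (9), $L_y$ and $L_\pm$ are finite and 1-Lipschitz on $[0,\tau]$.

Let $\langle\cdot\rangle$ denote the expectation value in the normalized state $x_{iy}/\|x_{iy}\|$, and put $m=\langle S_z\rangle$. On $I$, Eq. (11) and $S_z^2=1$ give

$$L_y'=\operatorname{sgn}(y)\,m,\qquad m'=2y(1-m^2)+i\langle[Q,S_z]\rangle .$$

The uncertainty relation bounds the modulus of the last term by $2\|Q\|\sqrt{1-m^2}$. Therefore

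$$L_y''\ge2|y|(1-m^2)-2\|Q\|\sqrt{1-m^2}\ge-\frac{\|Q\|^2}{2|y|}.\tag{12}$$

If $\|Q\|\le M$ on $I$, then $L_y+M^2s^2/(4|y|)$ is convex there. An upper limit of convex functions is convex. Hence $L_+$, $L_-$, and $W$ are convex on every connected component of $\mathcal O$.

*Step 4: all detunings share one path.* If $s\notin\mathcal O$, then $x_\kappa(s)=\varphi(\kappa)x_0(s)$ for a scalar entire function $\varphi$ of exponential type. Since $|\varphi|=1$ on the real axis, $\varphi(\kappa)\overline{\varphi(\bar\kappa)}=1$, and $\varphi$ has no zeros. Hadamard's theorem gives $\varphi=e^{ia\kappa}$ with $a$ real. Then $L_\pm=\mp a$ and $W(s)=0$.

On a component of $\mathcal O$, the continuous function $W$ is thus convex and vanishes at both ends. Hence $W\le0$ on $\mathcal O$.

Fix $s\in\mathcal O$ and consider $G(\kappa)=e^{iL_+(s)\kappa}x_\kappa(s)$. It has norm one on the real axis. Its exponential growth rate is $0$ along the positive imaginary axis and $W(s)\le0$ along the negative one.

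We now use the Phragmén–Lindelöf theorem in the following form [17]. If an entire function $G$ of exponential type satisfies $|G|\le1$ on the real axis and $\limsup_{y\to\infty}y^{-1}\ln|G(iy)|\le0$, then $|G|\le1$ in the upper half-plane. We apply it to each component of $G(\kappa)$ and of $G(-\kappa)$. It follows that $G$ is bounded, and hence constant. This contradicts $s\in\mathcal O$.

The set $\mathcal O$ is therefore empty, and

$$x_\kappa(s)=e^{i\kappa a(s)}v(s)\qquad\text{for all } s,\tag{13}$$

where $v=x_0$ and $a=-L_+$ are Lipschitz.

*Step 5: the duration.* Equations (8) and (13) give $u_\kappa=e^{i\kappa a}[iv'-\kappa(S_z+a')v]$. Adding the inequalities $\|u_{k}\|^2\le1$ and $\|u_{-k}\|^2\le1$, we obtain

$$\|v'\|^2+k^2\|(S_z+a')v\|^2\le1 .$$

Let $\theta=\arccos|\langle-1|v\rangle|$, which runs from $0$ to $\pi/2$. This is the Fubini–Study distance from the initial state, so $|\theta'|\le\|v'\|$. Moreover, $\|(S_z+a')v\|^2$ is at least the variance of $S_z$, which equals $\sin^22\theta$. Thus, almost everywhere,

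$$\theta'^2+k^2\sin^22\theta\le1 .\tag{14}$$

For $k\ge1$, this implies $|\theta'|\le|\cos2\theta|\le2|\theta-\pi/4|$. By Grönwall's inequality, $\theta$ never reaches $\pi/4$, which is a contradiction. For $k<1$, it implies

$$\tau\ge\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-k^2\sin^22\theta}}=K(k).\tag{15}$$

This proves (ii).

Equality in Eq. (15) forces $\theta=\vartheta$. Every subsequence therefore has a further subsequence with the limit (2), so the whole sequence has this limit. To see that $\epsilon_{\min}\to0$ at $\tau=K(k)$, take the protocol of Sec. II for some $\tau_1>K(k)$ and stop it at $s=K(k)$. By Eq. (8), $|P_{+1}'|\le2$, so its error is at most $2[\tau_1-K(k)]+o(1)$. Letting $\tau_1\to K(k)$ completes the proof of (iii).

Steps 1–5 use only the smallness of $c$ and the bound on the coupling. The speed limit therefore also holds for any finite number of intermediate levels with any $\Delta$-independent Hamiltonian among them. In that case $\Omega$ bounds the operator norm of the coupling, and $p$ bounds the total intermediate population.

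We now compare protocols at equal $\Omega$, $p$, and $D$. The Appendix shows that the jump protocol of Ref. [6] requires

$$\tau\ge\frac{\pi^2}{4\sqrt{1-k^2}}\,[1-o(1)] .\tag{16}$$

A uniformly rotating dark state, as in the resonant optimum for strong dissipation [9], requires $\tau\ge\pi/(2\sqrt{1-k^2})$ by Eq. (14). Both bounds exceed $K(k)$ for $0<k<1$, and both diverge as $(1-k)^{-1/2}$ when $k\to1$. In contrast, $K(k)$ diverges only logarithmically. Table I gives some values.

**Table I.** Scaled duration $\Omega\sqrt p\,T$ in the limit $p\to0$.

| Protocol | $k\to0$ | $k=0.5$ | $k=0.9$ | $k=0.99$ |
|---|---|---|---|---|
| Jump protocol, at least | 2.47 | 2.85 | 5.66 | 17.5 |
| Uniform rotation, at least | 1.57 | 1.81 | 3.60 | 11.1 |
| Elliptic protocol (optimal) | 1.57 | 1.69 | 2.28 | 3.36 |

## IV. Robustness against noise

The lower bound used only a static magnetic detuning. The elliptic protocol tolerates three further errors, which may occur together.

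1. **A drifting field.** The iteration (6) is unchanged if $\kappa$ is a smooth function of $s$ with $|\kappa|\le k$ and with derivatives bounded independently of $p$.
2. **A shift of the level $|0\rangle$.** A shift $\delta=O(J)$ only adds $(\delta/J)w_2$ to the second component of $F$.
3. **Independent amplitude errors.** Fixed positive factors $\lambda_\pm$ in $g_\pm$ give $g=\Omega\mu\,b(\tilde\theta)$, where $\tan\tilde\theta=(\lambda_-/\lambda_+)\tan\theta$ and $\mu^2=\lambda_+^2\cos^2\theta+\lambda_-^2\sin^2\theta$. The angle $\tilde\theta$ is smooth and still equals $0$ and $\pi/2$ near the ends. Equation (6) applies with $\theta\to\tilde\theta$ and $\eta\to\eta/\mu$.

In each case the error remains $O(p^n)$ for every $n$. The first two errors leave Eq. (7) unchanged. The third respects the population bound when $\lambda_\pm$ are close to one, because the inequality in Eq. (4) is strict.

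These statements are asymptotic. For the parameters of Ref. [6] we give an exact sequence suited to a narrow band, where $\vartheta$ is linear. It has $g=\Omega\,b(\theta)$ throughout and consists of three parts:

1. Hold $\theta=\pi/2$ for a time $\gamma/\Omega$.
2. Raise $\theta$ linearly from $0$ to $\pi/2$ at the rate $\nu=\Omega\tan\gamma$.
3. Hold $\theta=0$ for a time $\gamma/\Omega$.

Linear ramps with boundary corrections also occur in Ref. [9]. Here we choose $\gamma$ to cancel the magnetic error.

Write $\psi=r_-|-1\rangle+r_+|+1\rangle+ir_0|0\rangle$. For real fields and $\Delta=0$, the vector $\mathbf r$ is real and obeys

$$\dot r_\pm=g_\pm r_0,\qquad \dot r_0=-g_-r_--g_+r_+ .$$

Complex conjugation shows that the populations are even in $\Delta$. Let $(\mathbf r,\mathbf n_1,\mathbf n_2)$ be an orthonormal frame of real solutions at $\Delta=0$. If the transfer is exact on resonance, perturbation theory gives

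$$1-P_{+1}=\Delta^2\sum_{l=1,2}\Big(\int\mathbf n_l\cdot S_z\mathbf r\,dt\Big)^2+O(\Delta^4).\tag{17}$$

For our sequence, $\mathbf r=\cos\zeta\,d(\phi)+\sin\zeta\,\mathbf e_0$, where $\mathbf e_0$ is the unit vector along $r_0$. In the first part, $\zeta$ rises from $0$ to $\gamma$ at $\phi=0$. In the second, $\zeta=\gamma$ and $\phi=\theta$. In the third, $\zeta$ returns to $0$ at $\phi=\pi/2$. The resonant transfer is therefore exact, with

$$\max_tP_0=\sin^2\gamma,\qquad \Omega T=2\gamma+\frac{\pi}{2\tan\gamma}.\tag{18}$$

The solutions orthogonal to $\mathbf r$ are

$$\mathbf n=\cos\chi\;b(\phi)+\sin\chi\,[\cos\zeta\,\mathbf e_0-\sin\zeta\,d(\phi)].$$

Substitution shows that $\chi$ is constant in the outer parts and that $\dot\chi=-\Omega/\cos\gamma$ on the ramp. The sum in Eq. (17) thus equals $|E|^2$, where

$$E=\int\cos\zeta\,(\sin2\phi+i\sin\zeta\cos2\phi)\,e^{-i\chi}\,dt .$$

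Put $S=\sin\gamma$ and $\Phi=\pi/(4S)$, and choose $\chi=0$ at the midpoint, so that $\chi$ runs from $\Phi$ to $-\Phi$. The outer parts give the first term below, and the ramp gives the second:

$$E=\frac S\Omega\left[S\sin\Phi-\frac{6(1-S^2)}{1-4S^2}\cos\Phi\right].\tag{19}$$

The bracket is negative at $S=1/6$ and positive at $S=0.17$. It therefore has a root in between, at $S\approx0.1676$. For this value the error is $O(\Delta^4)$ and $\Omega T\approx9.58$.

This duration is close to the best possible. On resonance, $P_0\le\sin^2\gamma$ limits the speed of the normalized vector $x/\|x\|$ to $\Omega|c|/\|x\|\le\Omega\tan\gamma$. Any complete transfer with this peak population thus needs $\Omega T\ge\pi/(2\tan\gamma)\approx9.24$. Our sequence exceeds this bound by less than 4%.

Table II compares it with the jump protocol, whose entries are derived in the Appendix. It improves on the four-jump sequence, used for the noise measurement in Ref. [6], in all three columns. Odd jump numbers also cancel the quadratic error. However, three jumps put more than twice as much population into $|0\rangle$, and five jumps take 64% longer.

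**Table II.** Comparison at $\Omega/2\pi=4$ MHz.

| Sequence | Duration | Peak $P_0$ at $\Delta=0$ | Error at small $\Delta$ |
|---|---|---|---|
| Three jumps | 375 ns | 0.067 | $O(\Delta^4)$ |
| Four jumps | 500 ns | 0.038 | $0.95\,(\Delta/\Omega)^2$ |
| Five jumps | 625 ns | 0.024 | $O(\Delta^4)$ |
| Root of Eq. (19) | 381 ns | 0.028 | $O(\Delta^4)$ |

## V. Conclusions

We have shown that, as the intermediate population $p$ tends to zero, transfer with vanishing error on the time scale $1/(\Omega\sqrt p)$ is possible exactly in the region

$$D<\Omega\sqrt p,\qquad T\ge\frac{1}{\Omega\sqrt p}\,K\!\left(\frac{D}{\Omega\sqrt p}\right).$$

The bound covers all amplitude and phase modulations, including composite pulses and shortcuts to adiabaticity built from the two allowed couplings. It is approached with the same two fields as the jump protocol, and the optimal population dynamics is unique.

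The lower bound rests on compactness, so it gives no explicit error floor at finite $p$. It also does not exclude slower protocols, with $\Omega\sqrt p\,T\to\infty$, on wider bands. If the intermediate state may be populated freely, much shorter pulses exist [7]. A quantitative version of the bound at finite $p$ remains open.

## Appendix: Jump protocol

The protocol of Refs. [5,6] applies $g=\Omega\,b(\theta_j)$ for a time $\pi/\Omega$ at each of the angles $\theta_j=(j-\frac12)h$, where $h=\pi/(2N)$ and $j=1,\dots,N$. Its duration is $T=\pi^2/(2h\Omega)$.

On resonance, with $t$ measured from the start of pulse $j$ and with $d$ and $b$ taken at $\theta_j$,

$$\mathbf r=\cos\tfrac h2\,d-\sin\tfrac h2\,\mathbf q,\qquad \mathbf q=\cos\Omega t\;b-\sin\Omega t\;\mathbf e_0 .$$

The peak intermediate population is therefore $\sin^2(h/2)$.

The orthogonal solutions are

$$\mathbf n_1=(-1)^{j-1}\big(\sin\tfrac h2\,d+\cos\tfrac h2\,\mathbf q\big),\qquad \mathbf n_2=(-1)^{j-1}\big(\sin\Omega t\;b+\cos\Omega t\;\mathbf e_0\big).$$

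Pulse $j$ contributes

$$(-1)^j\,\frac{3\pi}{4\Omega}\sin h\,\cos2\theta_j\qquad\text{and}\qquad(-1)^{j-1}\,\frac2\Omega\cos\frac h2\,\sin2\theta_j$$

to the two integrals in Eq. (17). For $N\ge2$,

$$\sum_{j=1}^N(-1)^{j-1}e^{2i\theta_j}=\frac{1+(-1)^N}{2\cos h}.$$

The quadratic error thus vanishes for odd $N\ge3$. For even $N$ it equals $(3\pi/4)^2\tan^2h\,(\Delta/\Omega)^2$.

To derive Eq. (16), fix $k<1$ and suppose that the protocol is admissible. The peak population on resonance gives $h=O(\eta)$. Now take $\Delta=D=k\eta\Omega$. Let $\beta_j$ be the bright amplitude at the start of pulse $j$, and let $c_j$ be the amplitude of $|0\rangle$ at its midpoint.

Equation (5) first gives $c_j=-i\beta_j+O(\eta)$. Hence $\beta=O(\eta)$ throughout, and $|\alpha|=1-O(\eta^2)$. Over two pulses, $\alpha$ changes by only $O(\eta)$. Integrating Eq. (5) again, we find

$$c_j=-i\beta_j-k\eta\,\alpha\sin2\theta_j+O(\eta^2),\qquad \beta_{j+1}=-\beta_j-h\alpha+O(\eta^2).$$

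The term $-h\alpha$ comes from the jump of the basis. For two consecutive pulses next to $\theta=\pi/4$, it follows that

$$c_j+c_{j+1}=\alpha\,(ih-2k\eta)+O(\eta^2).$$

Admissibility bounds the modulus of the left side by $2\eta$. Therefore $h\le2\eta\sqrt{1-k^2}\,[1+O(\eta)]$. Inserting this into $\tau=\pi^2\eta/(2h)$ gives Eq. (16).
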